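\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bu}{\bar{\mathfrak u}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pInd}{pInd}
\DeclareMathOperator{\pRes}{pRes}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
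\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{displaytheorem}{Theorem}
\renewcommand{\thedisplaytheorem}{\Alph{displaytheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exactness of parabolic induction on parahoric subgroups]{The range of $t$-exactness of parabolic induction on parahoric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov and Chan proved that parabolic induction of $\ell$-adic sheaves on a positive-depth quotient of a parahoric subgroup is a $t$-exact equivalence on the subcategory attached to a generic element. We determine how far this extends. A conjugation-equivariant complex has a support in a commuting variety, which records both its position in the reductive quotient and its frequency in top depth. Over an explicit open subset of this variety, parabolic restriction is $t$-exact on all complexes and does not depend on the parabolic subgroup. Parabolic induction is $t$-exact on complexes with closed support in this subset, and is an equivalence under a condition on stabilizers. In integral depth we prove that both conditions are necessary: for all $p$ when the support is constrained in frequency only, and away from torsion primes in general.
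\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Parabolic induction is the basic source of character sheaves. On a reductive group it is $t$-exact on all conjugation-equivariant complexes, as is parabolic restriction; this is a theorem of Bezrukavnikov and Yom Din \cite{BYD21}. Lusztig \cite{Lus06,Lus17} proposed to use the same functor for reductive groups over truncated valuation rings. More generally, it makes sense on the quotient $G_r$ of any parahoric subgroup by a step of its Moy--Prasad filtration. For $r>0$ the morphism defining it is in general not proper, and perversity becomes a delicate matter.

Bezrukavnikov and Chan \cite{BC24} showed that parabolic induction is a $t$-exact equivalence between certain generic subcategories, and built character sheaves on $G_r$ by iterating this equivalence. Ivanov, Nie and Yu \cite{INY25} later obtained the sheaves attached to characters of tori in a single step, by inducing from a subgroup of Yu type. The trace functions of these sheaves are studied further in \cite{ZYu26}. These works also start from generic data in the sense of J.-K.\ Yu \cite{Yu01}.

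The purpose of this paper is to find the full range of validity of the theorem of Bezrukavnikov and Chan. We recall their result in Section \ref{subsec:intro generic}, state our extension in Section \ref{subsec:intro regular}, and explain in Section \ref{subsec:intro optimal} why it cannot be extended further.

\subsection{Generic parabolic induction}\label{subsec:intro generic}

Let $G$ be a connected reductive group over the maximal unramified extension of a non-archimedean local field of residue characteristic $p$. Let $T$ be a split maximal torus, $\x$ a point of its apartment, and $P=LU$ a parabolic subgroup with $T\subset L$. For $r>0$ we have groups $L_r\subset P_r\subset G_r$ over $\overline\FF_p$, and functors
\[
\pInd_{P!},\,\pInd_{P*}\colon D_{L_r}(L_r)\to D_{G_r}(G_r),\qquad
\pRes_{P!},\,\pRes_{P*}\colon D_{G_r}(G_r)\to D_{L_r}(L_r).
\]
The last steps $\ft\subset\fl\subset\g$ of the filtrations of $T_r\subset L_r\subset G_r$ are representations of the reductive quotients $T_0\subset L_0\subset G_0$.

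Suppose that $r$ is an integer, so that each root $\alpha$ has a coroot vector $h_\alpha\in\ft$. An element $X\in\fl^*$ is \emph{generic} if it is fixed by $L$ and
\begin{enumerate}
\item[$\mathfrak{ge1}$] $X(h_\alpha)\ne0$ for each root $\alpha$ outside $L$;
\item[$\mathfrak{ge2}$] only the Weyl group of $L$ fixes $X|_\ft$ inside the Weyl group of $G$.
\end{enumerate}
The main theorem of \cite{BC24} concerns the complexes on $L_r$ on which $\fl$ acts through such an $X$. On them $\pInd_{P!}\cong\pInd_{P*}$, and this functor is a $t$-exact equivalence onto the complexes on $G_r$ on which $\g$ acts through the orbit of $X$.

\subsection{The regular locus}\label{subsec:intro regular}

Now let $r>0$ be any real number. Taking the Fourier transform along $\fl$ assigns to every $M\in D_{L_r}(L_r)$ a \emph{phase support}, which is a subset of
\[
\cC_L=\{(l,X)\in L_0\times\fl^*: lX=X\}.
\]
For a closed $L_0$-stable subset $Z\subset\cC_L$, let $D^Z_{L_r}(L_r)$ be the category of complexes with phase support in $Z$. The same definitions apply to $G$, and $\cC_L\subset\cC_G$. The generic subcategories of \cite{BC24} correspond to $Z=L_0\times\{X\}$ and to $G_0Z$.

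For $0\le s\le r$, the form $X([\ ,\ ])$ pairs the depth $r-s$ piece of $\Lie U$ with the depth $s$ piece of the opposite nilradical. We call $(l,X)$ \emph{regular} if all these pairings are perfect on the generalized $1$-eigenspaces of $l$, and \emph{singular} otherwise. When $r$ is an integer, $(t,X)\in T_0\times\ft^*$ is regular exactly when
\[
\alpha(t)\ne1\quad\text{or}\quad X(h_\alpha)\ne0\qquad\text{for each root $\alpha$ outside $L$.}
\]
The regular points form an open set $\cC_L^\reg$. We write $j^*$ for the restriction of a complex to this set, after Fourier transform. We call $Z$ \emph{separated} if $gZ\cap Z=\varnothing$ for all $g\in G_0\smallsetminus L_0$.

\begin{displaytheorem}[\ref{thm:main}]\label{thm:A}
Let $p$, $\x$ and $r>0$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item On the whole of $D_{G_r}(G_r)$, the functors $j^*\pRes_{P!}$ and $j^*\pRes_{P*}$ are isomorphic, $t$-exact, and independent of $P$.
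\item Let $Z\subset\cC_L$ be closed, $L_0$-stable and contained in $\cC_L^\reg$. Then $G_0Z$ is closed, and
\[
\pInd_{P!}\cong\pInd_{P*}\colon D^Z_{L_r}(L_r)\to D^{G_0Z}_{G_r}(G_r)
\]
is $t$-exact and independent of $P$.
\item If $Z$ is moreover separated, this functor is an equivalence.
\end{enumerate}
\end{displaytheorem}

Thus $X$ need not be fixed by $L$. It may have a nilpotent part, vary in a family, or have non-integral depth, and $\mathfrak{ge2}$ plays no part in $t$-exactness. Even $\mathfrak{ge1}$ is needed only for the roots which are trivial on the position $l$. For instance, take $G=\GL_3$, $L=T$, $\x$ hyperspecial and $r$ integral. Part (c) applies to the point $t=(a,a,b)$, $X=(c,d,d)$ with $a\neq b$ and $c\ne d$, although neither $t$ nor $X$ is regular.

The proof in \cite{BC24} goes through a Mackey formula and the Harish-Chandra transform. We instead factor $\pInd_{P!}$ into one induction for each step of the Moy--Prasad filtration, and take a different Fourier transform at each step. Each factor is then described by a map between varieties of fixed points. This map is controlled by a three-term complex of vector bundles, and regularity says exactly that these complexes are exact. Over the regular locus all the maps but the last are isomorphisms, and the last is \'etale (Theorem \ref{thm:etale}).

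The use of the Fourier transform along a normal subgroup to analyze induction comes from Boyarchenko--Drinfeld \cite{BD14} and Deshpande \cite{Des16}, and Fourier transforms also underlie \cite{Lus17}. If one ignores $X$, regularity becomes the classical condition for $L_0/L_0\to G_0/G_0$ to be \'etale. Similar \'etale charts occur for bundles on elliptic curves \cite{FGL22}.

\subsection{Optimality}\label{subsec:intro optimal}

In view of \cite{BYD21}, one might hope to drop regularity altogether. This is not possible. Say that $Z$ is of \emph{frequency type} if it is the preimage of a closed subset of $\fl^*$, as it is in \cite{BC24}. We also consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
\text{the stabilizer in $L_0$ of every element of $\ft^*$ is connected.}
\end{equation}
It holds if $L_0$ is a torus or a product of general linear groups, and whenever $p$ is not a torsion prime for the dual root datum of $L_0$ (see \cite{St75}, and compare \cite[Lemma 8.1]{Yu01}).

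\begin{displaytheorem}[\ref{thm:converse}]\label{thm:B}
Let $r$ be a positive integer and let $Z\subset\cC_L$ be closed and $L_0$-stable. Assume that $Z$ is of frequency type or that \eqref{eq:star} holds.
\begin{enumerate}[label=(\alph*)]
\item $\pInd_{P!}$ is $t$-exact on $D^Z_{L_r}(L_r)$ if and only if $Z\subset\cC_L^\reg$.
\item In that case, it is fully faithful if and only if $Z$ is separated.
\end{enumerate}
\end{displaytheorem}

For the proof we attach a perverse sheaf to each singular point of $T_0\times\ft^*$. The trace function of its induction turns out to have too large an $L^2$-norm to come from a perverse sheaf. This step works for every $p$. In particular, if $r$ is a positive integer and $L\ne G$, then $\pInd_{P!}$ is never $t$-exact on the whole category.

Two questions are not settled here. We do not compute the exact perverse amplitude at a singular point (see Remark \ref{rem:amplitude}). When \eqref{eq:star} fails, we do not treat closed singular orbits that miss $T_0\times\ft^*$.

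\section{Notation}

We keep $G,T,\x,P=LU$ and $r>0$ as above. Let $\bar P=L\bar U$ be the opposite parabolic subgroup. Fix a cocharacter $\lambda$ of $T$ which has centralizer $L$ and positive weights on $U$.

As in \cite[Section 2]{BC24}, $G_r$ is the perfect group scheme over $k=\overline\FF_p$ with points $G_{\x,0}/G_{\x,r+}$. We write $G^s$ and $G^{s+}$ for the images in $G_r$ of $G_{\x,s}$ and $G_{\x,s+}$, and similarly for $L,P,U,\bar U$. The images of $L_r,P_r,U_r$ in the reductive quotient $G_0$ are $L_0,P_0,U_0$. Put
\[
\g_s=\Lie(G)_{\x,s}/\Lie(G)_{\x,s+}=\bu_s\oplus\fl_s\oplus\fu_s,\qquad\fp_s=\fl_s\oplus\fu_s .
\]
When $s=r$ we drop the subscript. We use the following standard facts \cite{MP94}. The group $G_0$ has Lie algebra $\g_0$ and acts linearly on each $\g_s$, with derivative given by the bracket. For $0<s\le r$ we have $G^s=\bar U^sL^sU^s$, and there is an equivariant isomorphism $G^s/G^{s+}\cong\g_s$ taking commutators to brackets. In particular $\g$ is a normal subgroup of $G_r$. Extension by zero gives inclusions
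\[
\fl^*\subset\fu^\perp=\fl^*\oplus\fp^\perp\subset\g^*,
\]
and $\lambda$ has positive weights on $\fp^\perp$. If $r$ is an integer, multiplication by the $r$th power of a uniformizer identifies $\g_0$ with $\g$, and $h_\alpha\in\ft$ is the image of $d\alpha^\vee(1)$.

For a group $H$ acting on $Y$, $D_H(Y)$ is the equivariant bounded derived category of constructible $\overline{\mathbb Q}_\ell$-sheaves, with its perverse $t$-structure and Verdier duality $\DD$. It is unchanged by perfection. Tate twists are omitted. We fix a nontrivial character $\psi$ of $\FF_p$, with Artin--Schreier sheaf $\cL$. Pullbacks are often written by substitution of variables, as in $N(a^{-1}x)$.

\section{Definitions}

\subsection{Fourier transform along a normal subgroup}

For an affine group $H$ and an $H$-variety $E$, put
\[
\Fix(H,E)=\{(x,e)\in H\times E: xe=e\},
\]
with the action $h(x,e)=(hxh^{-1},he)$. An equivariant map $f$ induces a map $\Fix(f)$.

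Let $A\subset H$ be a normal subgroup which is a vector space with linear $H$-action. Let $E$ be an equivariant vector bundle over a homogeneous space of $H$, such that $A$ acts trivially on $E$. Let $f\colon E\to A^*$ be equivariant and linear on the fibers. We write $\cE(H,E)$ for the full subcategory of those $K\in D_H(\Fix(H,E))$ for which
\[
K(ax,e)\cong\cL(\langle f(e),a\rangle)\otimes K(x,e)\qquad\text{on }A\times\Fix(H,E).
\]
The same condition defines a category on any locally closed subset stable under $H$ and under translation by $A$. Since $A$ is connected and unipotent, this twisted equivariance is a property rather than a structure. It is preserved by perverse truncation and subquotients, and by direct and inverse images along equivariant maps over $A^*$. By \emph{duality} on $\cE(H,E)$ we mean $\DD$ followed by pullback along $e\mapsto-e$.

For $N\in D_H(H)$, let $\Phi(N)\in D_H(H\times A^*)$ be the Fourier--Deligne transform, in the variable $a\in A$, of $N(a^{-1}x)[\dim A]$. Its restriction to $H\times\{\chi\}$ is the convolution with compact supports $e_\chi\star N$, where $e_\chi=\chi^*\cL[2\dim A]$ is extended by zero from $A$.

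\begin{lemma}\label{lem:fourier}
$\Phi$ is a $t$-exact equivalence $D_H(H)\to\cE(H,A^*)$ commuting with duality. Its inverse is $\pr_!$, where $\pr$ is the projection to $H$.
\end{lemma}

\begin{proof}
Exactness and duality follow from the corresponding properties of smooth pullback and of the Fourier--Deligne transform \cite[Section 1.3]{Lau87}.

The complex $K=e_\chi\star N$ satisfies $K(ax)\cong\cL(\chi(a))\otimes K(x)$. It is equivariant for conjugation by $A$, so the same rule holds for right translations. Comparing the two rules at $ax=x(x^{-1}ax)$ shows that $K_x=0$ unless $x\chi=\chi$. Hence $\Phi(N)\in\cE(H,A^*)$.

Fourier inversion gives $\pr_!\Phi(N)\cong N$. Conversely, let $K\in\cE(H,A^*)$, with fibers $K_\chi$. The family $e_{\chi'}\star K_\chi$ on $H\times A^*\times A^*$ vanishes off the diagonal $\chi=\chi'$ and restricts to $K$ on it. Pushing forward in $\chi$ gives $\Phi(\pr_!K)\cong K$.
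\end{proof}

\subsection{Parabolic induction and parabolic restriction}

For a closed subgroup $H'\subset H$, let $\pi\colon H\times^{H'}H'\to H$ be the conjugation map. For $N\in D_{H'}(H')$, let $\widetilde N$ be the $H$-equivariant complex on the source of $\pi$ which restricts to $N$, and put
\[
\Ind_{H'}^HN=\pi_!\widetilde N[\dim H/H'].
\]
For a surjection of groups with connected unipotent kernel, let $\Inf$ be the pullback shifted by the dimension of the kernel. This is a $t$-exact equivalence onto the complexes invariant under translation by the kernel, and it commutes with $\DD$. Induction is transitive, and by base change it commutes with inflation. We set
\[
\pInd_{P!}=\Ind_{P_r}^{G_r}\circ\Inf,\qquad\pInd_{P*}=\DD\circ\pInd_{P!}\circ\DD.
\]
Let $i\colon P_r\to G_r$ and $\beta\colon P_r\to L_r$ be the natural maps, and let $c=\dim U_r-\dim\bar U_r$. The right adjoint of $\pInd_{P!}$ and the left adjoint of $\pInd_{P*}$ are, respectively,
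\[
\pRes_{P*}=\beta_*i^![-c],\qquad\pRes_{P!}=\beta_!i^*[c].
\]
If $r$ is an integer, then $c=0$ and these are the four functors of \cite{BC24}.

\begin{lemma}\label{lem:induction}
Suppose that $A\subset H'\subset H$. Let $A'\subset A$ be an $H'$-stable subspace with annihilator $S\subset A^*$. Let $E=H\times^{H'}S$, and let $f\colon E\to A^*$ be the action map. There is a $t$-exact equivalence $\Xi\colon D_{H'/A'}(H'/A')\to\cE(H,E)$, commuting with duality, such that
\[
\Phi\circ\Ind_{H'}^H\circ\Inf\cong\Fix(f)_!\circ\Xi .
\]
\end{lemma}

\begin{proof}
A complex on $H'$ is invariant under translation by $A'$ exactly when its transform is supported over $S$. So $\Phi\circ\Inf$ is an equivalence onto $\cE(H',S)$. We have $\Fix(H,E)=H\times^{H'}\Fix(H',S)$. Define $\Xi$ as $\Phi\circ\Inf$ followed by $K\mapsto\widetilde K[\dim H/H']$. The formula follows from base change and the projection formula.
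\end{proof}

\subsection{Phase support}

Put
\[
\cC_L=\Fix(L_0,\fl^*)\ \subset\ \cC_P=\Fix(P_0,\fu^\perp)\ \subset\ \cC_G=\Fix(G_0,\g^*).
\]
The action of $\lambda$ contracts $\cC_P$ onto $\cC_L$. The limit map $\rho\colon\cC_P\to\cC_L$ is given by the projections $P_0\to L_0$ and $\fu^\perp\to\fl^*$.

\begin{definition}[phase support]
Apply $\Phi$ to $\g\subset G_r$. The \emph{phase support} of $N\in D_{G_r}(G_r)$ is the image under $\Fix(G_r,\g^*)\to\cC_G$ of the set of points where $\Phi(N)$ has nonzero stalk. For a closed $G_0$-stable $Z\subset\cC_G$, the category $D^Z_{G_r}(G_r)$ consists of the objects with phase support in $Z$. We define $D^Z_{L_r}(L_r)$ in the same way.
\end{definition}

By Lemma \ref{lem:fourier}, these subcategories are stable under perverse truncation and subquotients. If $Z$ is the preimage of a closed orbit $O\subset\g^*$, then $D^Z_{G_r}(G_r)$ is the image of $N\mapsto\pr_!(\Phi(N)|_{G_r\times O})$. This functor is convolution with the shifted Fourier transform of the constant sheaf on $O$, so we recover the subcategories of \cite{BC24}.

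\section{Regular points}\label{sec:regular}

In this section $G_0$ and the $\g_s$ carry their usual smooth structures, and $\Fix$ is taken scheme-theoretically.

Let $b\colon V\to V'$ be a linear map commuting with operators on $V$ and $V'$, both denoted $g$. The following conditions are equivalent:
\begin{enumerate}[label=\textbullet]
\item $b$ is bijective on the generalized $1$-eigenspaces of $g$;
\item $1-g$ is invertible on the kernel and the cokernel of $b$;
\item the following complex is exact:
\end{enumerate}
\begin{equation}\label{eq:koszul}
0\to V\xrightarrow{\ y\mapsto((1-g)y,\,by)\ }V\oplus V'\xrightarrow{\ (v,\xi)\mapsto bv-(1-g)\xi\ }V'\to0.
\end{equation}
Indeed, \eqref{eq:koszul} is the cone of $1-g$ acting on the complex $V\to V'$. When these conditions hold we say that $b$ is \emph{$g$-invertible}. This property is preserved by transposition.

For $Y\in\fu^\perp$ and $0\le s\le r$, define
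\[
b_{Y,s}\colon\g_s/\fp_s\to\fu_{r-s}^*,\qquad b_{Y,s}(y)(u)=Y([u,y]).
\]
This is well defined because $[\fu_{r-s},\fp_s]\subset\fu$. It commutes with the stabilizer of $Y$ in $P_0$.

\begin{definition}[regular points]
A point $(l,X)\in\cC_L$ is \emph{regular} if $b_{X,s}$ is $l$-invertible for all $0\le s\le r$. Let $\cC_L^\reg$ be the set of regular points, and let $\cC_P^\reg=\rho^{-1}(\cC_L^\reg)$.
\end{definition}

\begin{lemma}\label{lem:regular}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item $\cC_L^\reg$ is open, stable under $L_0$ and under $X\mapsto-X$, and independent of $P$. A regular point stays regular when $G$ is replaced by a Levi subgroup containing $L$.
\item If $(g,Y)\in\cC_P^\reg$, then every $b_{Y,s}$ is $g$-invertible.
\item If $r$ is an integer, then $(t,X)\in T_0\times\ft^*$ is singular if and only if $\alpha(t)=1$ and $X(h_\alpha)=0$ for some root $\alpha$ of $U$.
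\end{enumerate}
\end{lemma}

\begin{proof}
Exactness of a complex of vector bundles is an open condition. Hence the points $(g,Y)\in\cC_P$ at which all $b_{Y,s}$ are $g$-invertible form an open $P_0$-stable set. If this set contains the limit $\rho(z)$, then it contains $z$. This proves (b) and the openness in (a); the stability assertions are clear.

Decompose $\g_s$ into weight spaces $\g_{s,\mu}$ for the connected center of $L$. For $X\in\fl^*$, the map $b_{X,s}$ is the direct sum of maps $\g_{s,-\mu}\to\g_{r-s,\mu}^*$ over the weights $\mu$ of $U$. Replacing $(\mu,s)$ by $(-\mu,r-s)$ transposes this map, up to sign. So regularity says that these maps are $l$-invertible for all $s$ and all $\mu\ne0$. This gives the rest of (a).

In (c), the root $-\alpha$ occurs in $\g_s$ exactly when $\alpha$ occurs in $\g_{r-s}$, and this happens for some $s\in(0,r]$. In bases of root vectors $b_{X,s}$ is diagonal, and its entries are nonzero multiples of the $X(h_\alpha)$.
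\end{proof}

\begin{lemma}\label{lem:etale}
Let $f\colon E\to E'$ be an equivariant map of smooth $H$-varieties, and let $(g,e)\in\Fix(H,E)$. If $df_e$ is $g$-invertible, then $\Fix(f)$ is \'etale at $(g,e)$.
\end{lemma}

\begin{proof}
Let $R$ be a local Artin $k$-algebra with residue field $k$, and let $I$ be an ideal killed by the maximal ideal. Suppose given $(\tilde g,e')\in\Fix(H,E')(R)$, together with a lift to $\Fix(H,E)$ modulo $I$ which is centered at $(g,e)$. Extend the second coordinate of the lift to some $\tilde e\in E(R)$. The errors
\[
v=\tilde e-\tilde g\tilde e\in T_eE\otimes I,\qquad\xi=f(\tilde e)-e'\in T_{f(e)}E'\otimes I
\]
satisfy $df_e(v)=(1-g)\xi$. Changing $\tilde e$ by $y$ changes $(v,\xi)$ by $((1-g)y,df_e(y))$. By exactness of \eqref{eq:koszul}, there is a unique $\tilde e$ for which both errors vanish.
\end{proof}

\begin{proposition}\label{prop:charts}\mbox{}
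\begin{enumerate}[label=(\alph*)]
\item The action map $U_0\times\cC_L^\reg=P_0\times^{L_0}\cC_L^\reg\to\cC_P^\reg$ is an isomorphism.
\item The action map $G_0\times^{P_0}\cC_P\to\cC_G$ is proper. Its restriction $\nu_0$ to the open set $G_0\times^{P_0}\cC_P^\reg\cong G_0\times^{L_0}\cC_L^\reg$ is \'etale.
\item If $Z\subset\cC_L^\reg$ is $L_0$-stable and closed in $\cC_L$, then $G_0\times^{L_0}Z\to\cC_G$ is finite and unramified. It is a closed immersion if and only if $Z$ is separated.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply Lemma \ref{lem:etale} to $P_0\times^{L_0}\fl^*\to\fu^\perp$. Its differential at $(1,X)$ has the same kernel and cokernel as the map $\fu_0\to\fp^\perp$, $u\mapsto u\cdot X$. Up to sign this is the transpose of $b_{X,r}$. So the map in (a) is \'etale.

The action of $\lambda$ contracts both sides onto $\cC_L^\reg$, where the map is the identity. The image is open, $\lambda$-stable and contains $\cC_L^\reg$, so the map is surjective. In the fiber product of the map with itself, the complement of the diagonal is closed and $\lambda$-stable. All limit points lie on the diagonal, so this complement is empty. A surjective \'etale monomorphism is an isomorphism.

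(b) Properness holds because $\cC_P$ is closed in $\cC_G$ and $G_0/P_0$ is projective. The map is $\Fix(f)$ for $f\colon G_0\times^{P_0}\fu^\perp\to\g^*$. The differential of $f$ at $(1,Y)$ has the same kernel and cokernel as $b_{Y,0}$. Now apply Lemmas \ref{lem:regular}(b) and \ref{lem:etale}.

(c) By (a), $G_0\times^{L_0}Z$ is the closed subset $G_0\times^{P_0}\rho^{-1}(Z)$ of $G_0\times^{P_0}\cC_P$. By (b) the map is proper and unramified, hence finite. Such a map is a closed immersion exactly when it is injective on $k$-points, and this is the definition of separatedness.
\end{proof}

\section{Regular parabolic induction}\label{sec:main}

We factor parabolic induction in Section \ref{subsec:factor}, and show in Section \ref{subsec:steps} that all factors but the last are equivalences over the regular locus. The main theorem is deduced in Section \ref{subsec:main}.

\subsection{A factorization}\label{subsec:factor}

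Choose $r=s_0>s_1>\dots>s_n=0$ including every $s\in[0,r]$ for which $\g_s\ne0$ or $\g_{r-s}\ne0$. For $s$ in this list, put
\[
\Gamma_s=P_rG^s/U^{(r-s)+},\qquad\Gamma'_s=P_rG^{s+}/U^{(r-s)+},\qquad\Gamma''_s=P_rG^{s+}/U^{r-s}.
\]
These are groups, because $P_r$ normalizes the filtration of $U_r$ and $[G^s,U^{(r-s)+}]=[G^{s+},U^{r-s}]=1$. The group $\Gamma'_s$ is a subgroup of $\Gamma_s$ and surjects onto $\Gamma''_s$. We have
\[
\Gamma''_{s_0}=L_r,\qquad\Gamma''_{s_i}=\Gamma_{s_{i-1}},\qquad\Gamma_{s_n}=G_r.
\]
Let $I_s=\Ind_{\Gamma'_s}^{\Gamma_s}\circ\Inf\colon D_{\Gamma''_s}(\Gamma''_s)\to D_{\Gamma_s}(\Gamma_s)$. Since induction is transitive and commutes with inflation,
\begin{equation}\label{eq:factor}
\pInd_{P!}\cong I_{s_n}\circ\dots\circ I_{s_1}\circ I_{s_0}.
\end{equation}

For $s>0$, the group $\Gamma_s$ surjects onto $P_0$ and has the normal subgroup $\g/\fu$, whose dual is $\fu^\perp$. So complexes on $\Gamma_s$ have a phase support in $\cC_P$.

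Let $\Gamma$ be $L_r$ or one of these groups. Define $D^\reg(\Gamma)$ as the quotient of $D_\Gamma(\Gamma)$ by the objects whose phase support misses the regular locus. Under $\Phi$, the quotient functor $j^*$ is restriction to the open set lying over the regular locus. Hence $D^\reg(\Gamma)$ inherits a $t$-structure and a duality, and $j^*$ has fully faithful adjoints $j_!$ and $j_*$. The image of $j_!$ consists of the objects whose phase support lies in the regular locus.

\subsection{The factors of positive depth}\label{subsec:steps}

\begin{proposition}\label{prop:steps}
For $s>0$ there is a $t$-exact equivalence $I_s^\circ\colon D^\reg(\Gamma''_s)\to D^\reg(\Gamma_s)$ with $I_sj_!\cong j_!I_s^\circ$. It commutes with duality and preserves the image of the phase support in $\cC_L^\reg$.
\end{proposition}

\begin{proof}
\emph{The case $s=r$.} Here $\Gamma'_r=L_r\ltimes U_0$ and $\Gamma_r=A\Gamma'_r$, where $A=\g/\fu=\fl\oplus\bu$ and $A\cap\Gamma_r'=\fl$. Put $m=\dim U_0+\dim\bu$.

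Let $M\in D_{L_r}(L_r)$. Let $x\in\Gamma'_r$ fix $Y\in\fu^\perp$, and let $(l,X)$ be the image of $(x,Y)$ in $L_r\times\fl^*$. We claim that
\begin{equation}\label{eq:first step}
\Phi(I_rM)(x,Y)\cong\Phi(M)(l,X)[m].
\end{equation}
The cosets of $\Gamma'_r$ in $\Gamma_r$ are represented by $\bu$. So the left side is, up to the shift $[m+2\dim A]$, the direct image with compact supports of $\cL(Y(a))\otimes M(y^{-1}a^{-1}xy)$ from the space of $(a,y)\in A\times\bu$ with $y^{-1}a^{-1}xy\in\Gamma'_r$. This condition says that $a=(\Ad(x)-1)y+a'$ with $a'\in\fl$. Then $y^{-1}a^{-1}xy=a'^{-1}x$, and $Y(a)=X(a')$ because $x$ fixes $Y$. The complex is thus independent of $y$, and integrating over $y$ contributes $[-2\dim\bu]$. This proves \eqref{eq:first step}. The computation holds in families, and it is $L_r$-equivariant on $\Fix(L_r,\fl^*)$.

Every element of $\Gamma_r$ is an $A$-translate of an element of $\Gamma'_r$. So \eqref{eq:first step} shows that $\rho$ maps the phase support of $I_rM$ onto that of $M$. In particular $I_rj_!\cong j_!I_r^\circ$, where $I_r^\circ=j^*I_rj_!$.

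The preimage of $L_0$ in $\Gamma_r$ is $L_r\ltimes\bu$. By Proposition \ref{prop:charts}(a), the parts lying over the regular locus satisfy
\[
\Fix(\Gamma_r,\fu^\perp)^\reg\cong\Gamma_r\times^{L_r\ltimes\bu}\bigl(\bu\times\Fix(L_r,\fl^*)^\reg\bigr).
\]
Elements of $\fl^*$ vanish on $\bu$, so twisted $A$-equivariance forces a complex to be constant along the factor $\bu$. It follows that restriction to $\Fix(L_r,\fl^*)^\reg$, shifted by $[-m]$, is a $t$-exact equivalence $D^\reg(\Gamma_r)\to D^\reg(L_r)$ commuting with duality. By \eqref{eq:first step}, $I_r^\circ$ is its inverse.

\emph{The case $0<s<r$.} We use the larger normal vector subgroup
\[
A=\g U^{r-s}/U^{(r-s)+}=(\g/\fu)\oplus\fu_{r-s}\subset\Gamma_s,\qquad A^*=\fu^\perp\oplus\fu_{r-s}^*.
\]
The phase support of a complex $N$ can also be read off from its transform along $A$. Indeed, $A$ maps trivially to $P_0$, and by Fourier inversion $e_Y\star N$ vanishes on a fiber of $\Gamma_s\to P_0$ if and only if all the $e_{(Y,\xi)}\star N$ do.

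Apply Lemma \ref{lem:induction} to $\Gamma'_s\subset\Gamma_s$ with $A'=\fu_{r-s}$, so that $S=\fu^\perp$. The group $G^s$ acts transitively on $\Gamma_s/\Gamma'_s$, and identifies it with $\g_s/\fp_s$. Since commutators are given by brackets, we get
\[
E=(\g_s/\fp_s)\times\fu^\perp,\qquad f(y,Y)=(Y,b_{Y,s}(y)).
\]
Let $x\in\Gamma_s$ have image $g\in P_0$ and coset $v\in\g_s/\fp_s$, and suppose that $gY=Y$. Writing $x$ as a product of an element of $G^s$ and an element of $P_r$, we find
\[
x(y,Y)=(gy+v,Y),\qquad x(Y,\xi)=(Y,g\xi+b_{Y,s}(v)).
\]
Over the point $(x,Y)$, the map $\Fix(f)$ is therefore
\[
b_{Y,s}\colon\{y:(1-g)y=v\}\longrightarrow\{\xi:(1-g)\xi=b_{Y,s}(v)\}.
\]
The condition on the right says that $(v,\xi)$ is a cycle in \eqref{eq:koszul}. A preimage of $\xi$ is an element $y$ with boundary $(v,\xi)$. Over $\cC_P^\reg$, the complex \eqref{eq:koszul} is an exact complex of vector bundles, by Lemma \ref{lem:regular}(b). So $y$ exists, is unique, and is a regular function of $(x,Y,\xi)$.

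Thus $\Fix(f)$ is a morphism over $\cC_P$ which is an isomorphism over $\cC_P^\reg$. All the assertions now follow from Lemma \ref{lem:induction}.
\end{proof}

\subsection{The main theorem}\label{subsec:main}

Let $\nu\colon\widetilde\cC\to\Fix(G_r,\g^*)$ be the base change of $\nu_0\colon G_0\times^{L_0}\cC_L^\reg\to\cC_G$. It is \'etale. Its source is an open subset of $\Fix(G_r,G_0\times^{P_0}\fu^\perp)$, and we write $\cE(\widetilde\cC)$ for the corresponding category.

\begin{theorem}\label{thm:etale}
There is a $t$-exact equivalence $\Theta\colon D^\reg(L_r)\to\cE(\widetilde\cC)$, compatible with supports over $\cC_L^\reg/L_0$, such that
\begin{gather*}
\Phi\circ\pInd_{P!}\circ j_!\cong\nu_!\circ\Theta,\qquad\Phi\circ\pInd_{P*}\circ j_*\cong\nu_*\circ\Theta,\\
j^*\pRes_{P!}\cong j^*\pRes_{P*}\cong\Theta^{-1}\circ\nu^*\circ\Phi.
\end{gather*}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:induction} to the last factor $I_0$, with $A=\g$ and $A'=\fu$. Then $E=G_0\times^{P_0}\fu^\perp$, and $\Xi$ induces an equivalence $D^\reg(\Gamma''_0)\to\cE(\widetilde\cC)$. Let $\Theta$ be its composite with the equivalences $I_s^\circ$ of Proposition \ref{prop:steps}. The first isomorphism follows from \eqref{eq:factor}. The second is its dual, since $\Phi$ and $\Theta$ commute with duality. For the last line, take right adjoints in the first isomorphism and left adjoints in the second, and use $\nu^!=\nu^*$.
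\end{proof}

\begin{theorem}\label{thm:main}
Statements (a), (b) and (c) of Theorem \ref{thm:A} hold.
\end{theorem}

\begin{proof}
(a) By Theorem \ref{thm:etale} the two functors are isomorphic, and they are $t$-exact because $\nu$ is \'etale.

Conjugation by $\lambda$ on $G_r$ has fixed locus $L_r$, attractor $P_r$ and repeller $\bar P_r$. So hyperbolic localization \cite{Bra03,DG14} gives $\pRes_{P!}\cong\pRes_{\bar P*}$, as in \cite{BYD21,BC24}. Combined with the previous paragraph, this yields
\begin{equation}\label{eq:opposite}
j^*\pRes_{P!}\cong j^*\pRes_{\bar P!}.
\end{equation}
Any two parabolic subgroups with Levi factor $L$ are joined by a chain of adjacent ones. Two adjacent ones lie in a common parabolic subgroup $Q$, and meet its Levi factor $L'\supset L$ in opposite parabolic subgroups. Their restriction functors both factor through $\pRes_{Q!}$. By Lemma \ref{lem:regular}(a), the regular locus relative to $G$ is contained in the regular locus relative to $L'$. So \eqref{eq:opposite} for the group $L'$ proves independence of $P$.

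(b) Since $Z$ is closed in $\cC_L$, every $M\in D^Z_{L_r}(L_r)$ satisfies $M\cong j_!j^*M\cong j_*j^*M$. The functor $\Theta j^*$ identifies $D^Z_{L_r}(L_r)$ with the objects of $\cE(\widetilde\cC)$ supported on the preimage $\widetilde Z$ of $G_0\times^{L_0}Z$. By Proposition \ref{prop:charts}(c), $G_0Z$ is closed and $\nu|_{\widetilde Z}$ is finite, with image the preimage of $G_0Z$. On these objects, therefore, $\nu_!\cong\nu_*$ is $t$-exact. Finally, $\pInd_{P!}\circ j_!$ is left adjoint to $j^*\pRes_{P*}$, so it is independent of $P$ by (a).

(c) If $Z$ is separated, then $\nu$ maps $\widetilde Z$ isomorphically onto the preimage of $G_0Z$.
\end{proof}

\begin{remark}
If $Z$ is of frequency type, the equivalence in (c) respects convolution, as in \cite{BC24}. Indeed, $e_\chi\star(N\star N')\cong(e_\chi\star N)\star(e_\chi\star N')$, so $\Phi$ turns convolution into convolution along the fibers of the group scheme $\Fix(H,A^*)\to A^*$. Since $(1,X)\in Z$ for each $X$ that occurs, all the relevant $b_{Y,s}$ are bijective and all the maps $f$ are injective over these $X$. Hence each $\Fix(f)$ used above is an isomorphism of group schemes onto its image. The remaining operations are pullbacks along quotients by $\fu_{r-s}$ (by $\bu$ when $s=r$), shifted by $\dim\fu_{r-s}+\dim\bu_s$. This is twice the dimension of the kernel, so they too respect convolution.
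\end{remark}

\section{Singular points}\label{sec:singular}

From now on $r$ is a positive integer.

\subsection{A test sheaf}

Let $(t,X)\in T_0\times\ft^*$. We regard $T_0$ as the maximal torus of $T_r$, so that $t\in T_r$ has order prime to $p$. Let $K'$ be the identity component of the stabilizer of $X$ in $Z_{L_r}(t)$, and put $K=K'\fl$. The local system $\cL(X(z))$ on the coset $t\fl=\{tz\}$ is $K$-equivariant. It therefore defines a local system on $L_r\times^Kt\fl$. Shift it to be perverse, and let $M_{t,X}$ be its direct image with compact supports under the conjugation map to $L_r$.

\begin{lemma}\label{lem:test}
$M_{t,X}$ is perverse, and its phase support is the $L_0$-orbit of $(t,X)$.
\end{lemma}

\begin{proof}
The complex $\Phi(M_{t,X})$ is the direct image of the same perverse sheaf under $(g,x)\mapsto(gxg^{-1},gX)$. This map is a base change of the orbit map
\[
L_r/K\to(L_r/\fl)\times\fl^*
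\]
of the point $(t\fl,X)$. As $t$ is semisimple, its centralizer in $L_r$ surjects onto its centralizer in $L_r/\fl$. So $K$ is the identity component of the stabilizer of this point.

The stabilizer contains the maximal torus $T_0$. Hence the orbit of a Borel subgroup of $L_r$ containing $T_0$ is an orbit of a unipotent group on an affine variety, and is closed. The $L_r$-orbit is then closed too. So the orbit map is finite, and both assertions follow.
\end{proof}

\begin{proposition}\label{prop:failure}
If $(t,X)\in T_0\times\ft^*$ is singular, then $\pInd_{P!}M_{t,X}$ has nonzero perverse cohomology in some positive degree.
\end{proposition}

Put $J=\fl U_r$. By transitivity of induction and base change,
\[
\pInd_{P!}M_{t,X}\cong\pi_!\cL_X[d],\qquad\pi\colon G_r\times^{KU_r}tJ\to G_r,\qquad d=\dim G_r-\dim K/\fl.
\]
Here $\cL_X$ is the equivariant local system whose restriction to $tJ=\{tzu:z\in\fl,\,u\in U_r\}$ is $\cL(X(z))$.

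A split form of $G$ defines all these groups over a finite field $\FF_q$, and we take $q$ so large that $t$ and $X$ are rational. Until the end of Section \ref{subsec:hecke}, cardinalities and representations refer to groups of $\FF_q$-points, and we identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $\chi$ be the character $zu\mapsto\psi(\mathrm{Tr}_{\FF_q/\FF_p}X(z))$ of $J$. Put
\[
C=Z_{G_r}(t),\qquad J_C=J\cap C,\qquad h=\dim\End_C(\Ind_{J_C}^C\chi).
\]

\begin{lemma}\label{lem:norm}
If $\pInd_{P!}M_{t,X}\in{}^pD^{\le a}$, then $h/|K/\fl|=O(q^a)$ as $\FF_q$ runs through the finite extensions of the field of definition.
\end{lemma}

\begin{proof}
Let $\varphi$ be the trace function of $\pi_!\cL_X$. By hypothesis, the $i$th cohomology sheaf of $\pi_!\cL_X$ has support of dimension at most $d+a-i$. Its stalks have bounded dimension, and weights at most $i$ by \cite[Th\'eor\`eme 3.3.1]{Del80}. Hence
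\begin{equation}\label{eq:upper}
\textstyle\sum_x|\varphi(x)|^2=O(q^{d+a}).
\end{equation}

We now compute this sum. Let $\theta$ be the function $tv\mapsto\chi(v)$ on $tJ$, and let $\theta_0$ be its restriction to $tJ_C$. Extend both by zero. Since $KU_r$ is connected, the trace formula gives $\varphi=|KU_r|^{-1}\sum_{g\in G_r}{}^g\theta$. As $J$ is a $p$-group normalized by $t$, the semisimple part of each element of $tJ$ is $J$-conjugate to $t$. Hence $\theta=\sum_{v\in J/J_C}{}^v\theta_0$, and
\[
\varphi=\frac1{|K/\fl|\,|J_C|}\sum_{g\in G_r}{}^g\theta_0.
\]
All elements of $tJ_C$ have semisimple part $t$. So $\theta_0$ and ${}^g\theta_0$ have disjoint supports unless $g\in C$. The formula for an induced character gives $\sum_{g\in C}\sum_x\theta_0(x)\overline{{}^g\theta_0(x)}=|J_C|^2h$. Therefore
\[
\sum_x|\varphi(x)|^2=\frac{|G_r|}{|K/\fl|}\cdot\frac h{|K/\fl|}.
\]
The first factor is asymptotic to $q^d$. Now compare with \eqref{eq:upper}.
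\end{proof}

\subsection{A lower bound for the Hecke algebra}\label{subsec:hecke}

Proposition \ref{prop:failure} follows from Lemma \ref{lem:norm} and the next lemma.

\begin{lemma}\label{lem:hecke}
If $(t,X)$ is singular, then $h\ge q\,|K/\fl|$.
\end{lemma}

\begin{proof}
In this proof we replace every group and vector space by its $t$-fixed part, without changing notation. In other words, we keep only the roots which are trivial on $t$. Then $J$ becomes $J_C$, the number $|K/\fl|$ is unchanged, and $K\supset L^{0+}$. Since $r$ is an integer, $\bu_s$ and $\fu_{r-s}^*$ have the same $T_0$-weights for every $s$.

For any subgroup $\Gamma$ with $J\subset\Gamma\subset C$ we have $h\ge h_\Gamma$, where $h_\Gamma=\dim\End_\Gamma(\Ind_J^\Gamma\chi)$. By Lemma \ref{lem:regular}(c), some root $\alpha$ of $U$ is trivial on $t$ and has $X(h_\alpha)=0$. Choose $s\in(0,r]$ such that $-\alpha$ occurs in $\bu_s$.

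\emph{The case $s=r$.} Take $\Gamma=KU_r\g$. The subgroup $U_r\g$ is normal of index $|K/\fl|$, and $K$ normalizes $(J,\chi)$. So $h_\Gamma=|K/\fl|\cdot\dim\End V$, where $V=\Ind_J^{U_r\g}\chi$. The characters of $\g$ in $V$ are those given by the elements of $X+\fp^\perp$, and each $U_0$-orbit of them cuts out a direct summand of $V$. Thus
\begin{equation}\label{eq:orbits}
h\ge|K/\fl|\cdot\#\{\text{orbits of $U_0(\FF_q)$ on $(X+\fp^\perp)(\FF_q)$}\}.
\end{equation}
The root group of $\alpha$ in $U_0$ fixes $X$, because $X\in\ft^*$ and $X(h_\alpha)=0$. Since $\dim U_0=\dim\fp^\perp$, the algebraic group $U_0$ is not transitive on $X+\fp^\perp$. Its orbits are closed, so none of them is open, and all stabilizers have positive dimension. Hence each orbit of $U_0(\FF_q)$ has at most $|\fp^\perp|/q$ elements, and there are at least $q$ orbits.

\emph{The case $s<r$.} Take $\Gamma=KU_rG^s$, with normal subgroup $A=\g U^{r-s}$. We have
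\[
|\Gamma|=|K|\,|U_r|\,|\bar U^s|,\qquad|A|=|\fl|\,|\bu|\,|U^{r-s}|,\qquad|J|=|\fl|\,|U_r|.
\]
Label the characters of $A/U^{(r-s)+}$ by pairs $(Y,\xi)$, as in the proof of Proposition \ref{prop:steps}. The representation $\Ind_{A\cap J}^A\chi$ is the sum of the characters $(Y,0)$ with $Y\in X+\fp^\perp$, and $KU_r$ permutes these. So the restriction of $\Ind_J^\Gamma\chi$ to $A$ is a sum of characters from the $\Gamma$-stable set
\[
\Sigma=\{(Y,\xi):Y\in X+\fp^\perp,\ \xi\in\operatorname{im}b_{Y,s}\}.
\]
The function $Y\mapsto\det b_{Y,s}$ is $T_0$-invariant, and $\lambda$ contracts $X+\fp^\perp$ to $X$. So on $X+\fp^\perp$ this function equals $\det b_{X,s}$, which is $0$. It follows that $|\Sigma|\le|\bu|\,|\bu_s|/q$.

Let $\tau$ run over the irreducible representations of $\Gamma$ lying over $\Sigma$, and let $m_\tau$ be the multiplicity of $\tau$ in $\Ind_J^\Gamma\chi$. Then
\[
\sum m_\tau^2=h_\Gamma,\qquad\sum m_\tau\dim\tau=\frac{|\Gamma|}{|J|},\qquad\sum(\dim\tau)^2=\frac{|\Sigma|\,|\Gamma|}{|A|}.
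\]
By the Cauchy--Schwarz inequality,
\[
h_\Gamma\ge\frac{|\Gamma|\,|A|}{|J|^2\,|\Sigma|}\ge q\,|K/\fl|\cdot\frac{|\bar U^{s+}|\,|U^{r-s}|}{|U_r|}.
\]
The last fraction equals $1$, because $s'\mapsto r-s'$ matches the depths in $(s,r]$ of $\bar U$ with the depths in $[0,r-s)$ of $U$.
\end{proof}

\begin{remark}\label{rem:amplitude}
The failure of exactness can be large. Take $G=\GL_n$, $L=T$, $\x$ hyperspecial and $(t,X)=(1,0)$. The number of orbits in \eqref{eq:orbits} is then the number of conjugacy classes of the unitriangular group over $\FF_q$. By Lemma \ref{lem:norm}, the top perverse degree of $\pInd_{P!}M_{1,0}$ is at least the growth exponent of this number in $q$. That exponent grows quadratically in $n$ \cite{Hig60}.
\end{remark}

\subsection{The converse theorem}

It remains to locate points of $T_0\times\ft^*$ inside a given closed set.

\begin{lemma}\label{lem:toral}
The closure of every $L_0$-orbit in $\fl^*$ meets $\ft^*$. If \eqref{eq:star} holds, the closure of every $L_0$-orbit in $\cC_L$ meets $T_0\times\ft^*$.
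\end{lemma}

\begin{proof}
Identify $\fl$ with $\Lie L_0$. On the flag variety of $L_0$, consider the vector bundle whose fiber at a Borel subgroup is the dual of its nilradical. It has the same Chern roots as the tangent bundle, so its top Chern class is nonzero. Hence the section defined by $X\in\fl^*$ has a zero. After conjugation, $X$ vanishes on the nilradical of a Borel subgroup containing $T_0$. A regular dominant cocharacter then contracts $X$ to $X|_\ft$.

Now let $(l,X)\in\cC_L$. By Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Kem78}, there is a cocharacter $\mu$ (trivial if the orbit of $X$ is closed) which contracts $X$ into a closed orbit, and whose parabolic subgroup contains the stabilizer of $X$. So the limit of $(l,X)$ under $\mu$ exists. By the first assertion, this limit is conjugate to a point $(l',X')$ such that $X'$ lies in $\ft^*$ and has closed orbit.

The stabilizer of $X'$ contains $T_0$. It is reductive because the orbit is affine, and connected by \eqref{eq:star}. The closure of the conjugacy class of $l'$ in this group therefore meets $T_0$.
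\end{proof}

\begin{theorem}\label{thm:converse}
Statements (a) and (b) of Theorem \ref{thm:B} hold.
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem \ref{thm:main}. We prove that they are necessary.

(a) Suppose that the closed $L_0$-stable set $Z_1=Z\smallsetminus\cC_L^\reg$ is nonempty. If $Z$ is of frequency type and $(l,X)\in Z_1$, then some $b_{X,s}$ is not bijective, so $(1,X)\in Z_1$. Under either hypothesis, Lemma \ref{lem:toral} thus provides a point $(t,X)\in Z_1\cap(T_0\times\ft^*)$. By Lemma \ref{lem:test}, $M_{t,X}$ is a perverse object of $D^Z_{L_r}(L_r)$. Its induction is not perverse, by Proposition \ref{prop:failure}.

(b) The map $G_0\times^{L_0}Z\to\cC_G$ is finite and unramified. So its fiber product with itself is the disjoint union of the diagonal and a closed set $R$. Projecting $R$ to a factor shows that the $L_0$-stable set
\[
Z_2=\{z\in Z:gz\in Z\text{ for some }g\in G_0\smallsetminus L_0\}
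\]
is closed. Suppose that $Z_2$ is nonempty. If $Z$ is of frequency type and $(l,X)\in Z_2$, then $(1,X)\in Z_2$. So, as before, $Z_2$ contains a point $(t,X)\in T_0\times\ft^*$.

Let $N=\Theta j^*M_{t,X}$, and let $\nu_Z$ be the restriction of $\nu$ to $\widetilde Z$, as in the proof of Theorem \ref{thm:main}. By base change, $\nu_Z^*\nu_{Z*}N$ is the direct sum of $N$ and a contribution from $R$, and the counit is the projection to $N$. The second summand is nonzero, because $N$ has a nonzero stalk over $Z_2$ and the projections from $R$ are finite. So the counit is not an isomorphism, and $\nu_{Z*}$ is not fully faithful. By Theorem \ref{thm:etale}, neither is $\pInd_{P!}$.
\end{proof}

We end by returning to the setting of \cite{BC24}, where both genericity conditions now have an exact form.

\begin{corollary}
Let $p$ be arbitrary, let $X\in\fl^*$ be fixed by $L_0$, and let $Z=L_0\times\{X\}$. Then $\pInd_{P!}$ is $t$-exact on $D^Z_{L_r}(L_r)$ if and only if $X$ satisfies $\mathfrak{ge1}$. In that case, it is an equivalence onto $D^{G_0Z}_{G_r}(G_r)$ if and only if the stabilizer of $X$ in the Weyl group of $G_0$ is the Weyl group of $L_0$.
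\end{corollary}

\begin{proof}
The set $Z$ is of frequency type, and $X\in\ft^*$ since $T_0$ fixes it. All points of $Z$ are regular exactly when $(1,X)$ is, and by Lemma \ref{lem:regular}(c) this is $\mathfrak{ge1}$. The set $Z$ is separated exactly when the stabilizer of $X$ in $G_0$ equals $L_0$. Under $\mathfrak{ge1}$, this stabilizer has identity component $L_0$ by Proposition \ref{prop:charts}(c). It is therefore generated by $L_0$ and by elements normalizing $T_0$. Now apply Theorems \ref{thm:main} and \ref{thm:converse}.
\end{proof}

\end{document}
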